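\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\qed}{\ \rule[-1pt]{4pt}{8pt}\par\medskip}
\newenvironment{proof}{\par\noindent\textbf{Proof.}}{\qed}
\newenvironment{remark}{\par\medskip\noindent\textbf{Remark.}}{\qed}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\textbf{RIGIDITY OF CONVERGENT HILBERT EXPANSIONS}}\\[1ex]
{\large\textbf{FOR THE BOLTZMANN EQUATION}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
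\end{center}

\begin{small}
\paragraph{Abstract.}
Hilbert's expansion represents a solution of the Boltzmann equation as a power series in the Knudsen number $\eps$. Its leading term is given by a solution of the compressible Euler equations, and five functions can be prescribed freely at every higher order. We determine, for a gas of hard spheres, the Euler flows for which this freedom can be used to make the series converge.

For series with analytic data, these flows are exactly the global Maxwellians, the thirteen-parameter family of local equilibria that solve the Boltzmann equation exactly. At a point where the flow has nonzero shear, no analyticity is needed. There, every Hilbert series over the flow diverges for every $\eps\ne0$, even as a series of tempered distributions in the velocity.

The proof isolates in each coefficient a component whose behavior at large molecular speeds is independent of the free data. Shear flows and shear-free flows serve as examples.

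\medskip
\noindent\textbf{AMS Classification.}
Primary: 35Q20, 82C40. Secondary: 35C20, 34E15, 76P05.
\end{small}

\section{Introduction and Summary of Results}

A dilute gas reaches local equilibrium after a few collisions and moves as a fluid over much longer times. The ratio of the two time scales is the Knudsen number $\eps$, and the distribution $F(t,x,v)$ of the molecules satisfies the Boltzmann equation,
\begin{equation}\label{B}
 \eps(\partial_t+v\cdot\nabla_x)F=Q(F,F),\qquad x,v\in\R^3 .
\end{equation}
In 1912, Hilbert~\cite{H} proposed to solve this equation for hard spheres by a power series,
\begin{equation}\label{series}
 F=F_0+\eps F_1+\eps^2F_2+\cdots .
\end{equation}
The term $F_0$ is a local Maxwellian whose density $\rho$, velocity $u$, and temperature $T$ solve the Euler equations. Each further term is determined by its predecessors up to five functions, which solve a linear hyperbolic system with free data.

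Truncations of the series are well understood. They approximate true solutions while the Euler flow is smooth~\cite{Gr,Ca,GJJ}. Much less is known about the series itself. Its radius of convergence is said to be zero in general~\cite{Go}, and the closely related Chapman--Enskog series diverges in several models. Santos, Brey, and Dufty~\cite{SBD,SB} showed this for shear flows of the BGK equation. Kogelbauer and Karlin~\cite{KoK} did so for a linear relaxation model, and Kooshkbaghi~\cite{Koo} studied Borel summation in the linear setting. Heller et al.~\cite{He} gave numerical evidence for nonlinear relativistic flows. On the other hand, the hydrodynamic modes of the linearized hard-sphere equation are analytic at small wave numbers~\cite{McL,EP}. In the linearized theory, every plane acoustic wave is therefore the leading term of a convergent series.

We ask for the nonlinear counterpart of the last statement: \emph{Which Euler flows are leading terms of a convergent Hilbert series?} Divergence for particular or generic data does not decide this question, and neither does divergence of the Chapman--Enskog series. A given flow carries infinitely many Hilbert series, and their data might be tuned, order by order, to cancel the growth.

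There is one obvious class of such flows. A local Maxwellian that satisfies $(\partial_t+v\cdot\nabla_x)F_0=0$ solves Eq.~(\ref{B}) for all $\eps$. These \emph{global Maxwellians} were found by Boltzmann~\cite{Bo}; see also Ref.~\cite{BGGL}. On a connected domain, their logarithms are linear combinations of the thirteen functions
\begin{equation}\label{thirteen}
 1,\quad v,\quad |v|^2,\quad x-tv,\quad v\cdot(x-tv),\quad |x-tv|^2,\quad x\times v .
\end{equation}
To our knowledge, it has not been decided whether there are any others.

We share the slow-manifold viewpoint of the analysis of reduction methods by Kaper and Kaper~\cite{KK}. They generate a slow manifold one order at a time from the invariance equation, determine which terms later steps leave unchanged, and judge an expansion by an explicit component of one coefficient. Hydrodynamics can be viewed as a slow manifold of Eq.~(\ref{B})~\cite{McK,GK}. We study one component of $F_n$, its highest spherical harmonic in the velocity. These harmonics satisfy a closed recursion, and their behavior at large speeds depends on the Euler flow alone. We obtain the following results for hard spheres.

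\begin{description}
\item[Shear.] If the traceless symmetric part of $\nabla u$ is nonzero at a point, then every smooth Hilbert series over the flow diverges at that point for every $\eps\ne0$.
\item[Heat Conduction.] If the flow is free of shear and $\nabla T\not\equiv0$, then no Hilbert series whose data of orders zero and one are analytic in $x$ converges throughout the domain.
\item[Classification.] An Euler flow is the leading term of a convergent Hilbert series with analytic data if and only if it is the flow of a global Maxwellian.
\end{description}

\begin{remark}
Convergence is understood in a weak sense: pointwise in $(t,x)$, in the space of tempered distributions in $v$, and for some $\eps\neq0$ that may depend on $(t,x)$. Convergence in any space $L^p(\R^3_v)$ implies it.
\end{remark}

\begin{remark}
Several of our tools are borrowed. The reduction of collision integrals by rotational symmetry is classical~\cite{Ku}. The smallness of the gain term at high orders is an estimate of Povzner type~\cite{Bob}. The norms that absorb the loss of derivatives are those of Nagumo~\cite{Na}, and the last step of the proof resembles the maximal-term method of Wiman and Valiron.
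\end{remark}

Section~\ref{s-fs} sets up the collision operators, and Section~\ref{s-H} defines the Hilbert series. The recursion for the highest harmonics is derived in Section~\ref{s-top}. It is analyzed for large speeds in Section~\ref{s-speed} and for large orders in Section~\ref{s-order}, where Corollary~\ref{c-main} collects the results. Section~\ref{s-ex} contains examples, and Section~\ref{s-disc} states what remains open.

\section{The Boltzmann Equation as a Fast-Slow System}\label{s-fs}

Throughout, $\E$ denotes the mean over a unit vector $\sigma\in\R^3$, and we write $\jb{c}=(1+|c|^2)^{1/2}$ and $\hat c=c/|c|$. For hard spheres,
\[
 Q(F,F)(v)=\int|v-v_*|\,\E\big[F(v')F(v_*')-F(v)F(v_*)\big]\,dv_* ,
\]
where $v',v_*'=\frac12(v+v_*\pm|v-v_*|\sigma)$. Let $M(c)=(2\pi)^{-3/2}e^{-|c|^2/2}$ and
\[
 \Gamma(G,H)(c)=\int M(c_*)|c-c_*|\,\E\big[G(c')H(c_*')-G(c)H(c_*)\big]\,dc_* .
\]
The linearized operator is $LG=-\Gamma(1,G)-\Gamma(G,1)=\nu G-KG$, where
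\[
 \nu(c)=\int M(c_*)|c-c_*|\,dc_*,\quad
 KG(c)=\int M(c_*)|c-c_*|\,\E\big[2G(c')-G(c_*)\big]\,dc_* .
\]

We use the following classical facts~\cite{H,CIP}. The function $\nu$ is comparable to $\jb{c}$. The form $\int H\,LG\,M\,dc$ is symmetric and nonnegative on $L^2(\nu M\,dc)$. The null space of $L$ is spanned by $1$, $c$, and $|c|^2$; we denote by $P$ the orthogonal projection onto it in $L^2(M\,dc)$. Finally, the first part of $K$ has the integral kernel
\begin{equation}\label{kernel}
 k(c,w)=\frac{\mathrm{const}}{|w-c|}
 \exp\Big(-\frac{(w\cdot(w-c))^2}{2|w-c|^2}\Big).
\end{equation}
The null space of $L$ carries the slow variables, and its complement carries the fast ones.

We need to invert the fast part in a class of analytic functions. Let $X$ be the space of continuous functions with the norm $\sup e^{-|c|^2/8}|G(c)|$, and let $X'=\jb{c}X$. Put $G^{\lambda,a}(c)=G(\lambda c+a)$. For a small constant $\alpha>0$, let
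\[
 D_s=\{(\lambda,a)\in\mathbf{C}\times\mathbf{C}^3:\ |\log\lambda|<\alpha s,\ |a|<\alpha s\},\qquad 0<s\le1 .
\]
We write $G\in\cH$ if $(\lambda,a)\mapsto G^{\lambda,a}$ extends from real parameters to a holomorphic map $D_1\to X$. For $s<1$, the suprema over $D_s$ of its norms in $X$ and $X'$ are denoted by $\|G\|_s$ and $\|G\|_s'$. These norms are invariant under rotations.

\begin{lemma}\label{l-class}
If $\alpha$ is small, then $\cH$ is closed under $\Gamma$, $(L+P)^{-1}$, differentiation, and multiplication by polynomials. For $0<s<s'<1$,
\begin{gather}
 \|\Gamma(G,H)\|_s'\le C\|G\|_s\|H\|_s,\qquad
 \|(L+P)^{-1}G\|_s\le C\|G\|_s', \label{est1}\\
 \|c_iG\|_s+\||c|^2G\|_s+\|\partial_iG\|_s+\|c\cdot\nabla G\|_s
 \le\frac{C}{s'-s}\|G\|_{s'} . \label{est2}
\end{gather}
\end{lemma}

\begin{proof}
The component of $w$ orthogonal to $w-c$ has length at most $|c|$. For bounded $c$, the kernel~(\ref{kernel}) is therefore at most $C|w-c|^{-1}e^{-|w|^2/2}$, and it depends continuously on $c$ as an element of $L^1(e^{|w|^2/8}dw)$. So $K$ maps the unit ball of $X$ to a locally equicontinuous set. On this ball, conservation of energy gives
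\[
 e^{-|c|^2/8}|KG(c)|\le\int M(c_*)e^{|c_*|^2/8}|c-c_*|\,
 \E\big[2e^{-|c_*'|^2/8}+e^{-|c|^2/8}\big]dc_* ,
\]
and the right member is $o(|c|)$ as $|c|\to\infty$ by dominated convergence. Hence $\nu^{-1}(K-P)$ is compact on $X$. Since $L+P$ is injective on $L^2(\nu M\,dc)\supset X$, it is an isomorphism from $X$ to $X'$.

For real parameters,
\begin{equation}\label{dilate}
 \Gamma(G,H)^{\lambda,a}=\lambda\,\Gamma_{\lambda,a}(G^{\lambda,a},H^{\lambda,a}),
\end{equation}
where $\Gamma_{\lambda,a}$ is $\Gamma$ with $M(c_*)$ replaced by $\lambda^3M(\lambda c_*+a)$. By conservation of energy, $\Gamma_{\lambda,a}:X\times X\to X'$ is bounded and holomorphic in $(\lambda,a)$ near $(1,0)$. The same change of variables turns $P$ into a holomorphic family. For small $\alpha$, the transformed operator $L+P$ thus has a uniformly bounded holomorphic inverse on $D_1$. For real parameters this inverse yields $((L+P)^{-1}G)^{\lambda,a}$, by uniqueness in $L^2(\nu M\,dc)$. This proves~(\ref{est1}).

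The identity $G^{\lambda,a}(c)=G^{\lambda e^h,a}(e^{-h}c)$, with $h=\alpha(s'-s)/2$, extends to complex parameters. It shows that
\[
 |G^{\lambda,a}(c)|\le\|G\|_{s'}\exp(e^{-2h}|c|^2/8)\quad\mbox{on }D_s .
\]
This bounds the first two terms in~(\ref{est2}). The same identity converts bounds in $X'$ into bounds in $X$ on a smaller set, so $\Gamma(G,H)\in\cH$. The last two terms in~(\ref{est2}) follow from Cauchy's inequality, since $\partial_i$ and $c\cdot\nabla$ act on $G^{\lambda,a}$ as $\partial_{a_i}$ and $\lambda\partial_\lambda+a\cdot\nabla_a$.
\end{proof}

\section{The Expansion of Hilbert}\label{s-H}

Let $\cU\subset\R\times\R^3$ be open and connected. An \emph{Euler flow} on $\cU$ is a smooth solution, with $\rho,T>0$, of
\[
 D_t\rho=-\rho\,\nabla\cdot u,\qquad
 D_tu=-T\nabla\log(\rho T),\qquad
 D_tT=-\tfrac23T\,\nabla\cdot u ,
\]
where $D_t=\partial_t+u\cdot\nabla_x$. Its \emph{shear} $S$ is the traceless symmetric part of the matrix $(\partial_ju_i)$, and $W$ is the antisymmetric part. We set
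\[
 c=\frac{v-u}{\sqrt T},\qquad F_0=\rho T^{-3/2}M(c),\qquad F_n=F_0\,G_n(t,x,c),\qquad G_0=1 .
\]
The chain rule and the Euler equations give $(\partial_t+v\cdot\nabla_x)(F_0G)=F_0\cT G$, where
\begin{align}
 \cT G={}&D_tG-Wc\cdot\nabla_cG+Sc\cdot(cG-\nabla_cG)\nonumber\\
 &+\sqrt T\,\Big[c\cdot\nabla_xG+\nabla\log(\rho T)\cdot\nabla_cG
 +\frac{c\cdot\nabla T}{2T}\big(|c|^2-5-c\cdot\nabla_c\big)G\Big]. \label{T}
\end{align}
Here the derivatives of $G$ in $t$ and $x$ are taken at fixed $c$. Setting $G=1$, we see that $F_0$ is a global Maxwellian if and only if $S=0$ and $\nabla T=0$ on $\cU$.

The terms of order $\eps^n$ in Eq.~(\ref{B}) are
\begin{equation}\label{rec}
 LG_n=-\frac{\cT G_{n-1}}{\rho\sqrt T}+\sum_{j=1}^{n-1}\Gamma(G_j,G_{n-j}),\qquad n\ge1 .
\end{equation}
A \emph{Hilbert series} over the flow is any solution of this recursion for which $G_n(t,x,\cdot)\in L^2(\nu M\,dc)$ and the slow parts $PG_n$ are smooth on $\cU$. The solvability condition at order $n+1$ is the linear hyperbolic system for $PG_n$; we shall not need its form. The series has \emph{analytic data} if $\rho$, $u$, $T$, and $PG_1$ are real analytic in $x$ for each $t$. Nothing beyond smoothness is assumed about $PG_2,PG_3,\dots$\,.

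The function $G_n-PG_n$ is obtained by applying $(L+P)^{-1}$ to the right member of Eq.~(\ref{rec}). By Lemma~\ref{l-class} and induction, each $G_n$ is a finite sum of elements of $\cH$ with coefficients that are smooth in $(t,x)$.

\begin{remark}
For a system $\dot y=f(y,z)$, $\eps\dot z=g(y,z)$, the invariance equation leads to a recursion of the form $(D_zg)h^{(n)}=(Dh^{(n-1)})f+\cdots$ for the slow manifold~\cite[Lemma~7.1]{KK}. In Eq.~(\ref{rec}), $-\rho\sqrt T\,L$ corresponds to $D_zg$, and $\cT G_{n-1}$ corresponds to $(Dh^{(n-1)})f$. The latter term is the source of the growth found below.
\end{remark}

\section{The Highest Harmonics}\label{s-top}

A function of $c$ has \emph{degree at most $k$} if, on every sphere centered at the origin, it is a sum of spherical harmonics of degree at most $k$. Let $\ee=(1,i,0)$, so that $\ee\cdot\ee=0$, and define
\begin{equation}\label{Lambda}
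 \Lambda_kG(c)=\frac{(2k+1)!!}{k!}\,(\ee\cdot\hat c)^k\,
 \E\big[G(|c|\sigma)(\ee\cdot\sigma)^k\big].
\end{equation}
The constant in front is at most $3^k$. If $h$ is a homogeneous harmonic polynomial of degree $k$, Gaussian integration by parts gives $\int h(c)(\ee\cdot c)^kM\,dc=k!\,h(\ee)$. Hence
\[
 \Lambda_k\big(a(|c|)h(c)\big)=a(|c|)\,h(\ee)\,(\ee\cdot c)^k .
\]
Harmonics of other degrees are annihilated. By Schur's orthogonality relations, $\Lambda_kG$ and the individual harmonic components of $G$ are weighted averages of rotations of $G$. Thus they belong to $\cH$ if $G$ does, and $\Lambda_k$ commutes with $L$, $P$, $|c|^2$, and $c\cdot\nabla_c$.

\begin{lemma}\label{l-mult}
Let $B$ be a bilinear map from $\cH\times\cH$ to continuous functions that commutes with rotations. If $G$ and $H$ have degrees at most $j$ and $k$, then $B(G,H)$ has degree at most $j+k$, and
\[
 \Lambda_{j+k}B(G,H)=B(\Lambda_jG,\Lambda_kH).
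\]
\end{lemma}

\begin{proof}
Let $V_k$ be the space of homogeneous harmonic polynomials of degree $k$. By the Clebsch--Gordan rule, $V_j\otimes V_k$ contains no $V_m$ with $m>j+k$ and contains $V_{j+k}$ once. This proves the first claim. It also reduces the second to $G=a(|c|)h$ and $H=\tilde a(|c|)\tilde h$, with $h\in V_j$ and $\tilde h\in V_k$.

By multiplicity one, the component of degree $j+k$ of $B(G,H)$ is $b(|c|)$ times the harmonic part of $h\tilde h$, where $b$ is independent of $h$ and $\tilde h$. The harmonic part differs from $h\tilde h$ by a multiple of $|c|^2$, so its value at $\ee$ is $h(\ee)\tilde h(\ee)$. The left member of the asserted identity is thus $h(\ee)\tilde h(\ee)\,b\,(\ee\cdot c)^{j+k}$.

For $h=(\ee\cdot c)^j$ and $\tilde h=(\ee\cdot c)^k$, the function $B(G,H)$ has weight $j+k$ under rotations about the third axis. It has no component of lower degree and equals $b\,(\ee\cdot c)^{j+k}$. Hence the right member has the same value.
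\end{proof}

We fix a point $(t_0,x_0)\in\cU$ and consider two cases.
\begin{description}
\item[Case S.] $S(t_0,x_0)\ne0$. We put $\ell=2$, $\mu=-\ee\cdot S\ee/(\rho\sqrt T)$, and
\[
 \cB=\mu\,(\ee\cdot c)(\ee\cdot c-\ee\cdot\nabla_c).
\]
\item[Case H.] $S=0$ near $(t_0,x_0)$, $\nabla T(t_0,x_0)\ne0$, and the series has analytic data. We put $\ell=1$, $\mu=-\ee\cdot\nabla T/(2\rho T)$, and
\[
 \cB=\mu\,(\ee\cdot c)\big(|c|^2-5-c\cdot\nabla_c\big)
 -\frac{(\ee\cdot c)\,\ee\cdot\nabla_x+(\ee\cdot\nabla\log(\rho T))\,\ee\cdot\nabla_c}{\rho}.
\]
\end{description}
In both cases we rotate the coordinates so that $\mu(t_0,x_0)\ne0$.

\begin{theorem}\label{t-top}
Near $(t_0,x_0)$, the function $G_n$ has degree at most $\ell n$. The functions $Y_n=\Lambda_{\ell n}G_n$ satisfy $Y_0=1$ and
\begin{equation}\label{Y}
 LY_n=\cB Y_{n-1}+\sum_{j=1}^{n-1}\Gamma(Y_j,Y_{n-j}),\qquad n\ge1 .
\end{equation}
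Moreover, $PY_n=0$ if $\ell n\ge2$.
\end{theorem}

\begin{proof}
The first two terms in Eq.~(\ref{T}) preserve the degree. We apply Lemma~\ref{l-mult} to the maps $GH$ and $\nabla G\cdot\nabla H$, with $H=b\cdot c$ or $H=c\cdot Sc$. It shows that the bracket in Eq.~(\ref{T}) raises the degree by at most one, and the term containing $S$ by at most two. Since $PG_n$ has degree at most one, the bound on the degree follows from Eq.~(\ref{rec}) by induction.

Now apply $\Lambda_{\ell n}$ to Eq.~(\ref{rec}). Of $\cT G_{n-1}$, only the term containing $S$ survives in Case~S, and only the bracket in Case~H. Equation~(\ref{Y}) follows from Lemma~\ref{l-mult} and the identities
\[
 \Lambda_1(b\cdot c)=(\ee\cdot b)(\ee\cdot c),\qquad
 \Lambda_2(c\cdot Sc)=(\ee\cdot S\ee)(\ee\cdot c)^2 .
\]
Finally, $P$ annihilates harmonics of degree two and higher.
\end{proof}

Thus the free data do not enter the $Y_n$ in Case~S. In Case~H they enter only through $PY_1=\Lambda_1PG_1$.

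From now on $t=t_0$. In Case~S we also evaluate everything at $x_0$ and regard the $Y_n$ as constant in $x$. Then, in both cases, $PY_1$ and the coefficients of $\cB$ are bounded and holomorphic in a complex ball $|x-x_0|<\eta$. We divide $\cB$ by $|\mu(x_0)|$ and $Y_n$ by $|\mu(x_0)|^n$. This preserves Eq.~(\ref{Y}) and allows us to assume $|\mu(x_0)|=1$. We write
\[
 Y_n(x,c)=z_n(x,|c|)\,(\ee\cdot\hat c)^{\ell n},
\]
so that $z_n(x,r)=Y_n(x,r\mathbf{i})$, where $\mathbf{i}=(1,0,0)$.

\begin{lemma}\label{l-crude}
There are constants $\eta_0\in(0,1)$ and $C$ such that, for all $n\ge1$ and $r\ge0$, the function $z_n$ extends holomorphically to $|x-x_0|<2\eta_0$, $|\zeta-r|<2\eta_0\jb{r}$. On this set,
\[
 |z_n(x,\zeta)|\le C^nn!\,e^{r^2/8}.
\]
\end{lemma}

\begin{proof}
Equation~(\ref{Y}) and Lemma~\ref{l-class} extend the $Y_n$ successively to the complex ball. Include a supremum over $|x-x_0|<\eta s$ in the norms. One factor $\ee\cdot c$ is absorbed by the weight of $X'$, so~(\ref{est2}) and Cauchy's inequality in $x$ give
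\[
 \|\cB Y\|_s'\le C(s'-s)^{-1}\|Y\|_{s'} .
\]
Put $a_n=\sup_s(1-s)^n\|Y_n\|_s/n!$. Then $a_1$ is finite. For $n\ge2$, the choice $s'=s+(1-s)/n$ and~(\ref{est1}) yield
\[
 a_n\le Ca_{n-1}+C\sum_{j=1}^{n-1}a_ja_{n-j}.
\]
Comparison with the Catalan numbers gives $a_n\le C^n$. Now take $s=\frac12$ and $c=r\mathbf{i}$. Use $(\lambda,a)=(\zeta/r,0)$ if $r\ge1$, and $(\lambda,a)=(1,(\zeta-r)\mathbf{i})$ if $r<1$.
\end{proof}

\section{Asymptotics of the Highest Harmonics --- Large Speeds}\label{s-speed}

We use the notation
\[
 q=3-\ell,\quad \lambda=e^{i\vartheta},\quad \zeta=\lambda r,\quad
 \omega=(x-x_0,\vartheta),\quad |\omega|=\max(|x-x_0|,|\vartheta|).
\]
The subscript $\lambda$ on $\Gamma$, $K$, or $\nu$ means that $M$ is replaced by $M_\lambda(c)=\lambda^3M(\lambda c)$. We decrease $\eta_0$ so that, for $|\vartheta|<2\eta_0$,
\begin{equation}\label{Mlam}
 \int M_\lambda\,dc=1,\qquad\int|M_\lambda|\,dc\le1.1,\qquad |M_\lambda(c)|\le e^{-3|c|^2/8}.
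\end{equation}
Then $\nu_\lambda(r\mathbf{i})=r+\cO(1)$. Let $Y_n^\lambda(c)=z_n(x,\lambda|c|)(\ee\cdot\hat c)^{\ell n}$. By Eq.~(\ref{dilate}) and analytic continuation, Eq.~(\ref{Y}) becomes, for $|\omega|<2\eta_0$,
\begin{equation}\label{radial}
 \lambda\nu_\lambda z_n=\cB_nz_{n-1}
 +\lambda K_\lambda Y_n^\lambda+\lambda\sum_{j=1}^{n-1}\Gamma_\lambda(Y_j^\lambda,Y_{n-j}^\lambda).
\end{equation}
Here the functions $z_j$ are evaluated at $(x,\zeta)$ and the collision integrals at $c=r\mathbf{i}$. The operator $\cB_n$ is the radial part of $\cB$. It is computed from
\[
 \ee\cdot\nabla_c\big[z(r)(\ee\cdot\hat c)^k\big]=(z'-kz/r)(\ee\cdot\hat c)^{k+1},
\]
and in both cases it satisfies
\begin{equation}\label{Bn}
 \big|\cB_nz-\mu\zeta^{q+1}z\big|\le Cr^{q-1}\big(n|z|+|\zeta\partial_\zeta z|+|\nabla_xz|\big),\qquad r\ge1 .
\end{equation}

As $r\to\infty$ with $c_*$ and $\sigma$ fixed, $c'/r$ and $c_*'/r$ tend to $p=\frac12(\mathbf{i}+\sigma)$ and $p_*=\frac12(\mathbf{i}-\sigma)$. The variable $|p|^2$ is uniformly distributed on $[0,1]$, and $\hat p\cdot\mathbf{i}=|p|$. Define
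\[
 U=(\ee\cdot p)^\ell|p|^{q-\ell},\qquad
 V=(\ee\cdot p_*)^\ell|p_*|^{q-\ell},\qquad
 \kappa_{jk}=\E[U^jV^k].
\]
The numbers $\kappa_{jk}$ are real and symmetric in $j$ and $k$. By Laplace's formula, the mean of $(\ee\cdot\hat c)^k$ under rotations about $\mathbf{i}$ is the Legendre polynomial $P_k(\hat c\cdot\mathbf{i})$. Hence
\begin{equation}\label{kn0}
 \kappa_{n0}=2\int_0^1y^{qn+1}P_{\ell n}(y)\,dy .
\end{equation}
For $n\ge1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
 2|\kappa_{n0}|\le4\int_0^1y^{qn+1}|P_{\ell n}(y)|\,dy
 \le\frac{4}{\sqrt{(2qn+3)(2\ell n+1)}}<0.88 .
\end{equation}
We may therefore define numbers $g_n$ by $g_0=1$ and
\begin{equation}\label{g}
 (1-2\kappa_{n0})\,g_n=g_{n-1}+\sum_{j=1}^{n-1}\kappa_{j,n-j}\,g_jg_{n-j}.
\end{equation}
They depend only on $\ell$.

\begin{lemma}\label{l-limit}
For each $n$, $z_n(x,\zeta)=\cO(\jb{r}^{qn})$, locally uniformly in $|\omega|<2\eta_0$. Furthermore,
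\[
 \lim_{r\to\infty}r^{-qn}z_n(x_0,r)=\mu(x_0)^ng_n .
\]
\end{lemma}

\begin{proof}
Assume both statements for all indices below $n$. By~(\ref{Bn}) and Cauchy's inequality,
\[
 \cB_nz_{n-1}=\mu\zeta^{q+1}z_{n-1}+\cO(r^{qn-1}).
\]
The sum in Eq.~(\ref{radial}) is $\cO(r^{qn+1})$. Averaging over rotations about $\mathbf{i}$, we write $K_\lambda Y_n^\lambda$ as $\mathcal{K}z$, where $z(r)=z_n(x,\lambda r)$ and
\[
 \mathcal{K}z(r)=\int M_\lambda(c_*)|c-c_*|\,
 \E\big[2z(|c'|)P_{\ell n}(\hat c'\cdot\mathbf{i})-z(|c_*|)P_{\ell n}(\hat c_*\cdot\mathbf{i})\big]dc_* .
\]

Restrict the operator $\nu_\lambda^{-1}\mathcal{K}$ to functions on $[R,\infty)$, and let $R\to\infty$. In the supremum norm with weight $r^{-qn}$, the upper limit of its norm is at most $1.1\times0.88<1$, by~(\ref{Mlam}), (\ref{CS}), and dominated convergence. With the weight $e^{-r^2/8}$, its norm tends to zero, as in Lemma~\ref{l-class}. For large $R$ it is thus a contraction in both norms.

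The values of $z$ on $[0,R]$ contribute only $\cO(r)$ to $\mathcal{K}z$. By Lemma~\ref{l-crude}, $z$ is bounded in the second norm, so it is given on $[R,\infty)$ by the Neumann series of Eq.~(\ref{radial}). This series converges in the first norm, which proves the growth estimate.

Now take $\omega=0$ and divide Eq.~(\ref{radial}) by $r^{qn+1}$. The gain part of $\Gamma(Y_j,Y_{n-j})$ contributes $\mu^n\kappa_{j,n-j}g_jg_{n-j}$ in the limit, by dominated convergence. The loss part is $\cO(r^{qj+1})$ and contributes nothing. By Eq.~(\ref{g}), the function $\tilde z=z_n-\mu^ng_nr^{qn}$ therefore satisfies $\nu\tilde z-\mathcal{K}\tilde z=o(r^{qn+1})$. By~(\ref{CS}), the finite number $\limsup r^{-qn}|\tilde z|$ is at most $0.88$ times itself, so it is zero.
\end{proof}

Not all coefficients in Eq.~(\ref{g}) are positive, so cancellation has to be excluded.

\begin{lemma}\label{l-g}
For $\ell=1$ and $\ell=2$, all $g_n$ are positive, and $g_n/g_{n-1}\to1$.
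\end{lemma}

\begin{proof}
Put $h_n=n!\,g_n$, $R_n=h_n/h_{n-1}$, and
\[
 \Sigma_n=\sum_{j=1}^{n-1}\binom nj|\kappa_{j,n-j}| .
\]
Let $n_0=7$ if $\ell=1$, and $n_0=4$ if $\ell=2$.

\medskip\noindent\textbf{Orders $n\le n_0$.}
Let $\xi=|p|^2$, and let $\phi$ be the azimuth of $\sigma$ about $\mathbf{i}$. Then
\[
 \ee\cdot p=\xi+i\sqrt{\xi(1-\xi)}\cos\phi,\qquad \ee\cdot p_*=1-\ee\cdot p,\qquad |p_*|^2=1-\xi .
\]
The binomial theorem gives a finite sum of Beta integrals,
\begin{equation}\label{beta}
 \kappa_{jk}=\sum_{a,b}\frac{(-1)^d}{2^{a+b}}\binom{\ell j}{a}\binom{\ell k}{b}\binom{a+b}{a+d}
 \mathrm{B}\big(\tfrac32j+d+1,\ \tfrac32k-d+1\big),
\end{equation}
where the sum extends over the pairs for which $d=(b-a)/2$ is an integer. Equations~(\ref{beta}) and~(\ref{g}) give the following rounded values.
\begin{center}
\begin{tabular}{cc|rrrr|c}
$\ell$&$n$&$\kappa_{n,0}$&$\kappa_{n-1,1}$&$\kappa_{n-2,2}$&$\kappa_{n-3,3}$&$R_n$\\ \hline
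1&1&0.40000&&&&5\\
 &2&0.20833&0.11045&&&5.32\\
 &3&0.12121&0.04387&&&5.70\\
 &4&0.07500&0.02013&0.01458&&6.13\\
 &5&0.04827&0.00990&0.00581&&6.64\\
 &6&0.03192&0.00502&0.00253&0.00209&7.22\\
 &7&0.02154&0.00254&0.00114&0.00084&7.88\\ \hline
2&1&0.26667&&&&15/7\\
 &2&0.03125&0.12579&&&2.71\\
 &3&0&0.03333&&&3.43\\
 &4&$-0.00037$&0.01015&0.00910&&4.26
\end{tabular}
\end{center}
The two values of $R_1=g_1$ are exact. For the other $R_n$, an accuracy of $0.1$ suffices below.

\medskip\noindent\textbf{Bounds for $\ell=1$, $n\ge8$.}
The concavity of the square root gives
\[
 |U|+|V|=\xi\sqrt{1-\frac{\sigma_3^2}{4\xi}}+(1-\xi)\sqrt{1-\frac{\sigma_3^2}{4(1-\xi)}}
 \le\sqrt{1-\frac{\sigma_3^2}{2}} .
\]
Since $\sigma_3$ is uniformly distributed,
\[
 \E(|U|+|V|)^n\le\sqrt2\int_0^{\pi/2}\cos^{n+1}y\,dy\le\sqrt{\frac{\pi}{n+1}} .
\]
By Bernoulli's inequality, $|U|^n\ge\xi^n(1-\frac n2(1-\xi)\sin^2\phi)$. Thus $\E|U|^n=\E|V|^n\ge3/(4(n+1))$, and
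\begin{equation}\label{Sig1}
 g_1\Sigma_n\le5\Big(\sqrt{\frac{\pi}{n+1}}-\frac{3}{2(n+1)}\Big)<2.13 .
\end{equation}
The integral~(\ref{kn0}) is positive, by Rodrigues' formula and integration by parts. With~(\ref{CS}), this gives $0<2\kappa_{n0}<\frac16$.

\medskip\noindent\textbf{Bounds for $\ell=2$, $n\ge5$.}
Substitute $\xi=1/(1+y^2)$ and $\gamma=\cos\phi$. Then $\kappa_{jk}$ is the mean over $\phi$ of
\[
 \int_0^\infty U^jV^k\,\frac{2y\,dy}{(1+y^2)^2},\qquad
 U=\frac{(1+i\gamma y)^2}{(1+y^2)^{3/2}},\quad
 V=\frac{y(y-i\gamma)^2}{(1+y^2)^{3/2}} .
\]
The integrand is holomorphic for $|\arg y|\le\pi/6$ and is $\cO(|y|^{-3})$ at infinity. We rotate the path to $y=se^{\pm i\pi/6}$, where the sign is that of $\gamma$. On the new path, $|1+y^2|^2=1+s^2+s^4$ and
\[
 |U|+|V|=\frac{1+s^3-(s+s^2)|\gamma|(1-|\gamma|)}{(1+s^2+s^4)^{3/4}}
 \le\frac{1+s^3}{(1+s^2+s^4)^{3/4}}\le1 .
\]
With $a=1+s+s^2$, the last inequality reads $(a+s)^2(a-2s)\le a^3$, and its left member equals $a^3-3as^2-2s^3$. Bounding the $n$th power by the fourth, we find
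\[
 \Sigma_n\le\int_0^\infty\frac{2s(1+s)^4}{(1+s+s^2)^4}\,ds=\frac23+\frac{8\pi}{81\sqrt3}<0.846 ,
\]
so that
\begin{equation}\label{Sig2}
 g_1\Sigma_n<1.82 .
\end{equation}
The standard formula for the moments of $P_{2n}$ gives
\[
 \kappa_{n0}=\frac{2}{3n+2}\prod_{i=0}^{n-1}\frac{n+1-2i}{n+2+2i}.
\]
This vanishes for odd $n\ge3$. For even $n$, all factors have modulus at most one, and two of them have the moduli $1/(2n+2)$ and $1/(2n+4)$. Hence $|\kappa_{n0}|\le1/(6n^3)$.

\medskip\noindent\textbf{Induction.}
We claim that, for $n>n_0$,
\begin{equation}\label{Rn}
 |(1-2\kappa_{n0})R_n-n|\le g_1\Sigma_n .
\end{equation}
By~(\ref{Sig1}), (\ref{Sig2}), and the bounds on $\kappa_{n0}$, this inequality implies
\begin{equation}\label{Rn2}
\begin{array}{ll}
 n-2.13\le R_n\le1.2\,(n+2.13) & \mbox{if }\ell=1,\\[.5ex]
 n-2\le R_n\le n+2 & \mbox{if }\ell=2 .
\end{array}
\end{equation}
Assume the claim for the indices between $n_0$ and $n$. Multiplying Eq.~(\ref{g}) by $n!$, we see that~(\ref{Rn}) holds if $h_jh_k\le h_1h_{n-1}$ whenever $j+k=n$ and $1\le j\le k$. This condition is the same as
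\begin{equation}\label{prod}
 \prod_{i=2}^jR_i\le\prod_{i=2}^jR_{i+k-1}.
\end{equation}

The index $m=i+k-1$ satisfies $2i-1\le m<n$. For such pairs, the table and~(\ref{Rn2}) give $R_i\le R_m$, with one possible exception: $(i,m)=(4,8)$ if $\ell=1$, and $(i,m)=(3,5)$ if $\ell=2$. In the exceptional case the pair $(i-1,m-1)$ also occurs in~(\ref{prod}), and we have $R_{i-1}\le R_m$ and $R_i\le R_{m-1}$. This proves~(\ref{prod}) and the claim.

Thus all $R_n$ are positive. Since $\kappa_{n0}\to0$, (\ref{Rn}) gives $g_n/g_{n-1}=R_n/n\to1$.
\end{proof}

\section{Asymptotics of the Highest Harmonics --- Large Orders}\label{s-order}

The preceding section shows that $|z_n|$ is about $r^{qn}$ when $n$ is fixed and $r\to\infty$. Convergence, however, constrains $z_n$ only at speeds where the factor $M$ has not yet made $F_n$ small. We connect the two ranges by means of the weights
\[
 w_n(r)=(r^2+An)^{qn/2},\qquad w_0=1,
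\]
where $A\ge8$ will be chosen later. We shall use repeatedly that
\begin{equation}\label{sum}
 \lim_{n\to\infty}\sum_{1\le j\le n/2}(j/n)^{j/2}\beta^j=0\qquad\mbox{if }0\le\beta<\sqrt2 .
\end{equation}
This follows by dominated convergence, because $(j/n)^{j/2}\le2^{-j/2}$.

\begin{lemma}\label{l-coll}
There are a constant $C$ and a sequence $\theta_n\to0$, depending only on $A$, with the following property. Fix $|\omega|<2\eta_0$ and $0\le\delta\le\frac18$. Suppose that
\[
 |z_j(x,\lambda y)|\le w_j(y)\min\big(\beta_j,\ \tilde\beta_je^{\delta y^2}\big),\qquad y\ge0,\quad 1\le j\le n .
\]
Then, for $r^2\ge n$,
\[
 |\zeta z_n-\cB_nz_{n-1}|\le r\,w_n(r)\,e^{\delta r^2}
 \Big(\theta_n\tilde\beta_n+C\sum_{1\le j\le n/2}(j/n)^{j/2}\beta_j\tilde\beta_{n-j}\Big).
\]
\end{lemma}

\begin{proof}
We use Eq.~(\ref{radial}). Since $|\lambda\nu_\lambda-\zeta|\le C\le Cr/\sqrt n$, the replacement of $\lambda\nu_\lambda$ by $\zeta$ is accounted for by $\theta_n$.

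Each collision integrand is bounded by $|M_\lambda(c_*)|\,|c-c_*|$ times a product $|z_j(x,\lambda y)\,z_k(x,\lambda y_*)|$ with $j+k=n$ and $j\le k$. Here $\{y,y_*\}$ is either $\{|c'|,|c_*'|\}$ or $\{r,|c_*|\}$, so $y^2+y_*^2=r^2+|c_*|^2$. The value $j=0$ occurs only in $K_\lambda$, and then $y$ is $|c_*'|$ or $r$. Put
\[
 Z=r^2+|c_*|^2+An,\qquad \xi=(y^2+Aj)/Z .
\]
Since $1\le q\le2$ and $A\ge8$,
\[
 w_j(y)w_k(y_*)=Z^{qn/2}\xi^{qj/2}(1-\xi)^{qk/2}
 \le w_n(r)\,e^{|c_*|^2/8}\,\xi^{j/2}(1-\xi)^{k/2}.
\]
We use $\beta_j$ for the first factor, with $\beta_0=1$, and $\tilde\beta_k$ for the second. By~(\ref{Mlam}), the integrand is at most
\[
 r\,w_n(r)e^{\delta r^2}\beta_j\tilde\beta_k\,(1+|c_*|)\,e^{-|c_*|^2/8}\,\xi^{j/2}(1-\xi)^{k/2}.
\]
For $j\ge1$, we have $\xi^j(1-\xi)^k\le(j/n)^j$. For $j=0$, take any sequence with $n\to\infty$ and $r^2\ge n$. For each $c_*$ and almost every $\sigma$, the ratio $y/r$ has a positive limit. Hence $\xi$ stays away from zero, and $(1-\xi)^{n/2}\to0$. Dominated convergence gives the sequence $\theta_n$.
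\end{proof}

For a Schwartz function $\psi$, let $|\psi|_k=\max_{|\beta|\le k}\sup_v\jb{v}^k|\partial^\beta\psi(v)|$.

\begin{theorem}\label{t-main}
In Case~S, there are no constants $C$ and $k$ such that the bound
\begin{equation}\label{hyp}
 \Big|\int F_n(t_0,x,v)\,\psi(v)\,dv\Big|\le C^n|\psi|_k\qquad\mbox{for all $n\ge1$ and all $\psi$}
\end{equation}
holds at $x=x_0$. In Case~H, there are no constants such that it holds for all real $x$ near $x_0$.
\end{theorem}

\begin{proof}
Suppose that such constants exist. We derive a contradiction in three steps.

\medskip\noindent\textbf{Moderate speeds.}
We show that there is an $\eta_1\in(0,\eta_0)$ such that, for every $B\ge1$,
\begin{equation}\label{core}
 |z_n(x,\zeta)|\le C_B^n\,n^{n/4}\qquad\mbox{if }|\omega|\le\eta_1,\ r^2\le Bn .
\end{equation}
The constant $C_B$ may change from line to line.

Fix a real $x$ near $x_0$, an order $n\ge2$, and a speed with $r^2\le Bn$. For a constant $\gamma\le\frac18$ to be chosen, put
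\[
 \varphi(\xi)=z_n(x,\ r+\gamma\eta_0\jb{r}\xi).
\]
By Lemma~\ref{l-crude}, $|\varphi|\le J=C_B^nn^n$ for $|\xi|\le1/\gamma$.

Let $\chi\in C_c^\infty(1,2)$. By Eq.~(\ref{Lambda}), $\int\varphi\chi\,d\xi$ equals $\int F_n\psi\,dv$, where, up to a constant factor of size at most $C_B^n$,
\[
 \psi=\chi\Big(\frac{|c|-r}{\gamma\eta_0\jb{r}}\Big)\frac{(\ee\cdot\hat c)^{\ell n}}{|c|^2M(c)} .
\]
On the support of $\psi$ we have $\gamma\eta_0\le|c|\le2\sqrt{Bn}$. Hence~(\ref{hyp}) gives
\begin{equation}\label{weak}
 \Big|\int\varphi\chi\,d\xi\Big|\le C_B^n\|\chi\|_{C^k}.
\end{equation}

Let $\varphi_N$ be the Taylor polynomial of $\varphi$ at $0$ of degree $N-1$, and let $m$ be its maximum modulus on the disc $|\xi|\le4$. On this disc, $|\varphi-\varphi_N|\le2J(4\gamma)^N$. Fix a cutoff $\chi_0\in C_c^\infty(1,2)$ with values in $[0,1]$ that equals one on $[\frac54,\frac74]$. Expansion in the Legendre polynomials of this interval shows that
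\[
 m^2\le C_0^N\int\chi_0|\varphi_N|^2\,d\xi
\]
with an absolute constant $C_0>1$. We apply~(\ref{weak}) to $\chi=\chi_0\overline{\varphi_N}$, whose $C^k$ norm is at most $Cm$ by Cauchy's inequality. The result is
\[
 m\le C_0^N\big(C_B^n+2J(4\gamma)^N\big).
\]

Choose $N=\lceil\beta n\log n\rceil$ with $\beta=1/(8\log C_0)$, and choose $\gamma$ so that $(4C_0\gamma)^\beta\le e^{-1}$. Then $\gamma$ is independent of $B$, and $|\varphi|\le C_B^nn^{n/8}$ for $|\xi|\le4$. This bounds $z_n(x,re^{i\vartheta})$ for real $x$ and $|\vartheta|\le4\gamma\eta_0$.

To pass to complex $x$, we apply the two-constants theorem in each coordinate. A holomorphic function that is bounded by $J$ on a polydisc about $x_0$, and by $J'\le J$ at its real points, is bounded by $(J')^{7/8}J^{1/8}$ on a fixed smaller polydisc. This proves~(\ref{core}).

\medskip\noindent\textbf{An almost sharp upper bound.}
We decrease $\eta_1$ so that $|\mu|\le1.05$ for $|\omega|\le\eta_1$. Put $d=1-|\omega|/\eta_1$ and
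\[
 b_n=\sup\big\{d^n|z_n(x,\zeta)|/w_n(r):\ |\omega|<\eta_1,\ r\ge0\big\}.
\]
These numbers are finite by Lemma~\ref{l-limit}.

We apply Cauchy's inequality to $z_{n-1}$, with radius $\eta_1d/n$ in the variables $x$ and $\log\zeta$. Within this radius, $d^{-(n-1)}w_{n-1}$ increases at most by an absolute factor. By~(\ref{Bn}), there is therefore a constant $D$, independent of $A$, such that
\[
 |\cB_nz_{n-1}|\le1.05\,r^{q-1}(r^2+Dn)\,b_{n-1}w_{n-1}(r)\,d^{-n},\qquad r^2\ge n\ge2 .
\]
We now fix $A=\max(8,(D+1)^2)$. For $r^2\ge n$ and $q=1,2$, this choice gives $r^{q-1}(r^2+Dn)\le r(r^2+An)^{q/2}$, so
\[
 |\cB_nz_{n-1}|\le1.05\,b_{n-1}\,r\,w_n(r)\,d^{-n}.
\]
For $r^2\ge n$ we use Lemma~\ref{l-coll} with $\delta=0$ and $\beta_j=\tilde\beta_j=b_jd^{-j}$. For $r^2\le n$ we use~(\ref{core}) and $w_n\ge n^{n/2}$. For all large $n$, we obtain
\begin{equation}\label{bn}
 (1-\theta_n)\,b_n\le1+1.05\,b_{n-1}+C\sum_{1\le j\le n/2}(j/n)^{j/2}b_jb_{n-j}.
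\end{equation}

Comparison with the Catalan numbers shows that $\varrho=\limsup b_n^{1/n}$ is finite. Suppose that $\varrho>1.05$. Choose $1.05<\varrho_1<\varrho<\varrho_2<\sqrt2\,\varrho_1$, so that $b_j\le C\varrho_2^j$. Let $m_n=\max_{0\le i\le n}b_i\varrho_1^{-i}$, which is at least $b_0=1$. Then~(\ref{bn}) gives
\[
 (1-\theta_n)\frac{b_n}{\varrho_1^n}\le m_{n-1}\Big(\varrho_1^{-n}+\frac{1.05}{\varrho_1}
 +C\sum_{1\le j\le n/2}(j/n)^{j/2}(\varrho_2/\varrho_1)^j\Big).
\]
By~(\ref{sum}), the expression in parentheses tends to $1.05/\varrho_1<1$. Hence $m_n$ is eventually constant, contrary to $\varrho>\varrho_1$. Thus $\varrho\le1.05$. With $\eta_2=\eta_1/50$, we conclude that
\begin{equation}\label{upper}
 |z_n(x,\zeta)|\le C\,(1.1)^n\,w_n(r),\qquad|\omega|\le\eta_2,\quad r\ge0 .
\end{equation}

\medskip\noindent\textbf{The maximal term.}
Let $\tau=\frac54$, so that $1.1\,\tau<\sqrt2$. For $\delta>0$, consider
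\[
 \Phi_\delta(n,\omega,r)=\tau^n\,\frac{|z_n(x,\zeta)|}{w_n(r)}\,e^{-(\delta+|\omega|^2)r^2},
 \qquad n\ge1,\ |\omega|\le\eta_2,\ r\ge0 .
\]
By~(\ref{upper}),
\begin{equation}\label{Phi}
 \Phi_\delta\le C\,2^{n/2}\,e^{-(\delta+|\omega|^2)r^2}.
\end{equation}
We use this bound for $r^2\ge2n/\delta$ and~(\ref{core}) for $r^2\le2n/\delta$. They show that $\Phi_\delta\to0$ as $n+r\to\infty$. Thus $\Phi_\delta$ attains its maximum $\Phi^*$ at some point $(n,\omega,r)$, which depends on $\delta$.

Now let $\delta\downarrow0$. By Lemma~\ref{l-limit}, $\liminf\Phi^*\ge\tau^jg_j$ for every $j$. By Lemma~\ref{l-g}, therefore, $\Phi^*\to\infty$. At the maximum, (\ref{Phi}) and~(\ref{core}) now imply
\begin{equation}\label{where}
 n\to\infty,\qquad r^2/n\to\infty,\qquad(\delta+|\omega|^2)\,r^2\le n .
\end{equation}
In particular, $\omega\to0$ and $|\mu|\to1$. Also, $w_{n+1}(r)/w_n(r)=(1+o(1))\,r^q$.

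Vary $x$ and $\log\zeta$ by at most $1/(r\sqrt n)$. By~(\ref{where}), the point stays in the domain of $\Phi_\delta$, and $\log w_n(r)$ and $(\delta+|\omega|^2)r^2$ change by bounded amounts. By maximality, $|z_n|$ increases at most by a bounded factor. Cauchy's inequality gives
\[
 |\zeta\partial_\zeta z_n|+|\nabla_xz_n|\le Cr\sqrt n\,|z_n|=o(r^2)\,|z_n|
\]
at the maximum. Hence, by~(\ref{Bn}),
\begin{equation}\label{lower}
 |\cB_{n+1}z_n|=(1+o(1))\,r^{q+1}|z_n| .
\end{equation}

On the other hand, we apply Lemma~\ref{l-coll} at order $n+1$, with $\delta+|\omega|^2$ in place of $\delta$. By~(\ref{upper}) and maximality, we may take $\beta_j=C(1.1)^j$ and $\tilde\beta_j=\Phi^*\tau^{-j}$. Maximality also bounds the term $\zeta z_{n+1}$. Using~(\ref{sum}) with $\beta=1.1\,\tau$, we obtain
\[
 |\cB_{n+1}z_n|\le(1+o(1))\,r\,w_{n+1}(r)\,e^{(\delta+|\omega|^2)r^2}\,\frac{\Phi^*}{\tau^{n+1}}
 =\frac{1+o(1)}{\tau}\,r^{q+1}|z_n| .
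\]
Since $\tau>1$ and $z_n\ne0$ at the maximum, this contradicts Eq.~(\ref{lower}).
\end{proof}

We say that a Hilbert series \emph{converges at $(t,x)$} if $\sum\eps^nF_n(t,x,\cdot)$ converges in $\mathcal{S}'(\R^3)$ for some $\eps\ne0$. The results announced in the introduction can now be stated precisely.

\begin{corollary}\label{c-main}
Consider the hard-sphere Boltzmann equation and an Euler flow on $\cU$, with local Maxwellian $F_0$.

(i) No Hilbert series over the flow converges at a point where $S\ne0$.

(ii) There is a Hilbert series over the flow that has analytic data and converges at every point of $\cU$ if and only if $F_0$ is a global Maxwellian.
\end{corollary}

\begin{proof}
By the Banach--Steinhaus theorem, convergence at a point implies~(\ref{hyp}) at that point for some $C$ and $k$. Part~(i) is therefore Case~S of Theorem~\ref{t-main}.

Suppose that a series with analytic data converges at every point. By part~(i), $S=0$ on $\cU$. Assume that $\nabla T\ne0$ on a ball at some time $t_0$. For each integer $m$, the points $x$ of the ball at which~(\ref{hyp}) holds with $C=k=m$ form a relatively closed set. These sets cover the ball, so by Baire's theorem one of them has an interior point $x_0$. This contradicts Case~H of Theorem~\ref{t-main}. Hence $\nabla T=0$ on $\cU$, and $F_0$ is a global Maxwellian by Eq.~(\ref{T}).

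Conversely, a global Maxwellian is analytic, by~(\ref{thirteen}). The choice $F_n=0$ for $n\ge1$ gives a convergent Hilbert series over it.
\end{proof}

\section{Examples}\label{s-ex}

\subsection{Flows with Shear}

The simple shear $u=(x_2,0,0)$, with constant $\rho$ and $T$, is a steady Euler flow. Expansions of Hilbert type are used to describe the long-time behavior of a gas in this state~\cite{JNV,Kep}. All derivatives of the flow beyond the first vanish, so divergence cannot be blamed on short waves. Nevertheless, by Corollary~\ref{c-main}, every Hilbert series over it diverges at every point.

For a plane sound wave, $u=(u_1(t,x_1),0,0)$, the shear vanishes only where $\partial_1u_1=0$. At all other points every Hilbert series diverges, however small the amplitude. The convergence found in the linearized theory~\cite{McL,EP} does not persist at any fixed positive amplitude.

\subsection{Flows without Shear}

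A gas at rest with $\rho T=1$ is a steady Euler flow for any positive temperature field $T(x)$. If $T$ is not constant, no Hilbert series over it with analytic data converges throughout the domain. By contrast, the radial expansion $\rho=t^{-3}$, $u=x/t$, $T=t^{-2}$ for $t>0$ has $F_0=M(x-tv)$. This is a global Maxwellian, and it carries a series that terminates after the first term.

By~(\ref{thirteen}), a global Maxwellian that is periodic in $x$ is independent of $t$ and $x$. On a torus, therefore, the constant states are the only Euler flows that carry a convergent Hilbert series with analytic data.

\section{Discussion}\label{s-disc}

We close with three limitations of the results.

\subsection{Series over a Global Maxwellian}

Corollary~\ref{c-main} identifies the leading terms of the convergent series. It does not assert that a convergent series over a global Maxwellian sums to a Maxwellian. If shear or a temperature gradient first appears at a positive order in $\eps$, as in flows at small Mach number, then $\mu=0$ and our argument does not apply.

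\subsection{Analyticity}

Analytic data are used only in Case~H, where $\cB$ contains a derivative in $x$. For merely smooth data, we have shown that convergence on a dense set forces $S=0$. Whether convergence everywhere also forces $\nabla T=0$ is left open.

\subsection{Moments and Other Molecular Models}

Our statements concern the distribution function. They do not exclude convergence of the series for an individual moment. We have also treated only hard spheres, the model that Hilbert considered. Lemma~\ref{l-mult} uses nothing but rotational symmetry, so a closed recursion for the highest harmonics can be derived for other collision kernels as well. The estimates of Sections~\ref{s-speed} and~\ref{s-order}, and Lemma~\ref{l-g} in particular, would have to be established for each kernel.

\end{document}
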